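\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Kh}{\hat K}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dm}{D^{-}}
\newcommand{\Ddf}{D^\triangledown}
\newcommand{\simto}{\overset{\sim}{\to}}
\newcommand{\limone}{\varprojlim\nolimits^1}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

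\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Grothendieck Groups and $K$-Theory of Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Stroppel realized the completed Grothendieck group of a mixed abelian category as a quotient of the Grothendieck group of a category of bounded above complexes. We show that no quotient is needed, for any finite-length category, and that all triangulated functors induce continuous maps. We then prove a general theorem of this kind: for every good metric on a stable $\infty$-category, the $K$-theory of the Cauchy completion is the completion of the $K$-theory. For an abelian category filtered by Serre subcategories, this identifies the failure of the Hausdorff property with a $\lim^1$ of $K_1$-groups.
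\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $\cA$ be a finite-length abelian category in which each simple object $L$ has been assigned an integer $\wt(L)$, its weight. By allowing infinite sums in which the weights tend to $-\infty$, one obtains a completion $\Kh(\cA)$ of the Grothendieck group $K(\cA)$. The bounded above complexes $X$ for which the weights in $H^i(X)$ tend to $-\infty$ as $i \to -\infty$ form a triangulated subcategory $\Ddf(\cA) \subset \Dm(\cA)$, and there is an Euler characteristic
\begin{equation}\label{eqn:chi}
\chi: K(\Ddf(\cA)) \to \Kh(\cA), \qquad [X] \mapsto \sum_i (-1)^i [H^i(X)].
\end{equation}
This category was introduced by Achar and Stroppel~\cite{AS}. For a mixed category $\cA$ with a Tate twist and enough projectives, they proved that $\chi$ induces an isomorphism
\begin{equation}\label{eqn:AS}
K(\Ddf(\cA))/I \simto \Kh(\cA),
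\end{equation}
where $I$ consists of the classes killed by all the weight truncations $\beta_{\ge m}$. They call the left-hand side the \emph{topological Grothendieck group}. They also proved that the derived functor of a right-exact functor acts continuously on it, provided that the functor has finite weight amplitude and commutes with the twist.

Our first theorem says that the ordinary Grothendieck group already does this job, and that none of these hypotheses is needed. (See Section~\ref{sect:notation} for the definitions.)

\begin{thm}\label{thm:main}
Let $\cA$ be a finite-length abelian category, and let $\wt: \Irr(\cA) \to \Z$ be any function.
\begin{enumerate}
\item The map $\chi: K(\Ddf(\cA)) \to \Kh(\cA)$ is an isomorphism. In particular, $I = 0$ in~\eqref{eqn:AS}.\label{it:isom}
\item If $\cA'$ is another such category, then every triangulated functor $\Ddf(\cA) \to \Ddf(\cA')$ induces a continuous homomorphism $\Kh(\cA) \to \Kh(\cA')$. If the categories have Tate twists and the functor commutes with them, this homomorphism is $\Z((q))$-linear.\label{it:cont}
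\item The algebraic $K$-groups $\KK_j(\Ddf(\cA))$ vanish for $j < 0$, and for $j \ge 0$ we have\label{it:higher}
\[
\KK_j(\Ddf(\cA)) \cong \varprojlim_{n} \bigoplus_{\wt(L) > -n} K_j(\End(L)).
\]
\end{enumerate}
\end{thm}

Part~\eqref{it:isom} corrects \cite[Remark~3.4]{AS}, which states without proof that $K(\Ddf(\cA))$ is not Hausdorff. Nothing else in that paper depends on this statement.

It is natural to ask whether completing a category always completes its $K$-theory. Neeman's good metrics~\cite{Nee:metrics} give the question a precise meaning. A metric on a stable $\infty$-category $\cC$ is a descending sequence of ``balls'' $\cU_n \subset \cC$, and the completion $\hat\cC \subset \Ind(\cC)$ consists of the colimits of Cauchy sequences. Write $\KK$ for the nonconnective $K$-theory spectrum, and $\KK(\cC,\cU_n)$ for the cofiber of $\KK(\cU_n) \to \KK(\cC)$. The answer is affirmative for every metric, as long as the limit is taken in the derived sense.

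\begin{thm}\label{thm:general}
\leavevmode
\begin{enumerate}
\item For every small stable $\infty$-category $\cC$ and every metric $(\cU_n)$ on it,\label{it:cauchy}
\[
\KK(\hat\cC) \simeq \holim_n \KK(\cC,\cU_n).
\]
\item Let $\cA$ be any small abelian category, and let $\cA = \cS_0 \supset \cS_1 \supset \cdots$ be Serre subcategories. Let $\Ddf(\cA)$ consist of the $X \in \Dm(\cA)$ such that, for each $n$, almost all $H^i(X)$ lie in $\cS_n$. Then the quotient functors induce an equivalence\label{it:serre}
\[
\KK(\Ddf(\cA)) \simto \holim_n \KK(\cA/\cS_n),
\]
and the ordinary Grothendieck group fits into an exact sequence
\begin{equation}\label{eqn:milnor}
0 \to \limone K_1(\cA/\cS_n) \to K(\Ddf(\cA)) \to \varprojlim K(\cA/\cS_n) \to 0.
\end{equation}
\end{enumerate}
\end{thm}

The first term in~\eqref{eqn:milnor} is the general form of the group $I$. It vanishes for finite-length categories, but it can be uncountable for finitely generated abelian groups. When all $\cS_n$ equal $\cA$, the sequence reduces to the vanishing of $K(\Dm(\cA))$; see~\cite{Miy:groth}.

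Completed Grothendieck groups are used in categorification to make sense of denominators, for instance in Jones--Wenzl projectors~\cite{FSS,Cau} and Verma modules~\cite{NV}. The closest extension of~\cite{AS} is due to Naisse~\cite{Nai}. His \emph{asymptotic} Grothendieck groups apply to multigraded and dg settings, but like~\eqref{eqn:AS}, they are defined by imposing additional relations. In higher $K$-theory, the closest result we know is Efimov's theorem~\cite{Ef:limits} that $K$-theory commutes with the dualizable inverse limit of a tower of categories satisfying a condition of Mittag-Leffler type. Theorem~\ref{thm:general} concerns a different category and imposes no such condition. It also allows balls that are not stable subcategories, in which case there is no tower of quotient categories.

The main tool is an Eilenberg swindle, applied to a tower of balls instead of a single category. In degree zero the argument is elementary. In other degrees it relies on the compatibility of $K$-theory with infinite products, due in increasing generality to Carlsson~\cite{Car}, Kasprowski--Winges~\cite{KW}, and Efimov~\cite{Ef:large}, the last building on work of C\'ordova Fedeli. Using that compatibility to control inverse limits is an idea found in~\cite{CP} and~\cite{Ef:limits}.

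Section~\ref{sect:notation} fixes notation. Parts~\eqref{it:isom} and~\eqref{it:cont} of Theorem~\ref{thm:main} are proved in Section~\ref{sect:groth}, which uses only triangulated categories. The remaining statements are proved in Section~\ref{sect:ktheory}, and Section~\ref{sect:example} contains applications and counterexamples.

\section{Notation and Definitions}
\label{sect:notation}

Apart from ind-completions and the ambient derived category in Section~\ref{subsect:graded}, all categories are essentially small. Subcategories are full and closed under isomorphisms. We write $X/Y$ for the cone of a morphism $Y \to X$.

\subsection{Metrics}

Let $\cT$ be a triangulated category. If $\cB \subset \cT$ contains $0$ and is closed under extensions, then $K(\cB)$ denotes the abelian group generated by the isomorphism classes of objects of $\cB$, with a relation $[E] = [U] + [V]$ for each distinguished triangle $U \to E \to V \to$ whose three terms lie in $\cB$.

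\begin{defn}
A \emph{metric} on $\cT$ (a \emph{good metric} in~\cite{Nee:metrics}) is a sequence of subcategories $\cB_0 \supset \cB_1 \supset \cdots$, each containing $0$ and closed under extensions, such that $\cB_{n+1}[\pm 1] \subset \cB_n$ for all $n$.
\begin{enumerate}
\item The metric is \emph{summable} if, for every $n$ and every family of objects $X_m \in \cB_m$ ($m \ge n$), the coproduct $\bigoplus_{m \ge n} X_m$ exists in $\cT$ and lies in $\cB_n$.
\item A triangulated subcategory $\cC$ \emph{approximates $\cT$ from the left} if, for every $X \in \cT$ and every $n$, there is a distinguished triangle $Y \to X \to Z \to$ with $Y \in \cC$ and $Z \in \cB_n$. It does so \emph{from the right} if the same holds with triangles $Z \to X \to Y \to$.
\end{enumerate}
For a stable $\infty$-category, these terms refer to its homotopy category.
\end{defn}

A coproduct in the homotopy category of a stable $\infty$-category is also a coproduct in the $\infty$-category, as one sees by mapping to all shifts of a test object.

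Let $\cC$ be a stable $\infty$-category with a metric $(\cU_n)$. A sequence $Y_0 \to Y_1 \to \cdots$ in $\cC$ is \emph{Cauchy} if, for each $n$, we have $Y_{k+1}/Y_k \in \cU_n$ for almost all $k$. Then $Y_l/Y_k \in \cU_n$ for $l \ge k \gg 0$, so subsequences are again Cauchy. The \emph{completion} $\hat\cC \subset \Ind(\cC)$ is the subcategory of colimits of Cauchy sequences. This is the enhanced version of Neeman's category $\mathfrak{L}(\cC)$; compare~\cite{CNS}. We do not consider its subcategory $\mathfrak{S}(\cC)$ of compactly supported objects.

\subsection{A metric on $\Ddf(\cA)$}

Let $\cA = \cS_0 \supset \cS_1 \supset \cdots$ and $\Ddf(\cA)$ be as in Theorem~\ref{thm:general}\eqref{it:serre}. The long exact cohomology sequence shows that $\Ddf(\cA)$ is a thick subcategory of $\Dm(\cA)$. It contains $\Db(\cA)$. Put
\begin{equation}\label{eqn:balls}
\cB_n = \{ X \in \Ddf(\cA) \mid \text{$H^i(X) \in \cS_n$ for all $i$, and $H^i(X) = 0$ for $i > -n$} \}.
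\end{equation}

\begin{lem}\label{lem:ddf}
The $\cB_n$ form a summable metric on $\Ddf(\cA)$, and $\Db(\cA)$ approximates $\Ddf(\cA)$ from the right.
\end{lem}
\begin{proof}
The axioms for a metric are immediate. For $X \in \Ddf(\cA)$ we have $\tau^{\le -k}X \in \cB_n$ when $k \gg 0$, which gives the last assertion.

Given $X_m \in \cB_m$ for $m \ge n$, represent $X_m$ by a complex concentrated in degrees ${}\le -m$. The termwise sum $X = \bigoplus X_m$ is finite in each degree, and its cohomology lies in $\cS_n$ and in degrees ${}\le -n$. Fix $k$. For $m \ge k$ all $H^i(X_m)$ lie in $\cS_k$, and for each of the finitely many $m < k$ almost all of them do. Hence $X \in \cB_n$.

Clearly $X$ is a coproduct in the homotopy category of complexes. We check that it is one in $\Dm(\cA)$. Given roofs $X_m \leftarrow X'_m \to Y$, we replace $X'_m$ by $\tau^{\le -m}X'_m$ and take the sum to get a morphism $X \to Y$ with the given components. For uniqueness, suppose that a roof $X \xleftarrow{u} X' \xrightarrow{g} Y$ vanishes on each $X_m$. By the calculus of fractions, there are quasi-isomorphisms $X''_m \to X_m$ and chain maps $v_m: X''_m \to X'$ such that $uv_m$ is homotopic to $X''_m \to X_m \to X$ and $gv_m$ is null-homotopic. After truncation, $X''_m$ is concentrated in degrees ${}\le -m$. Then $v = (v_m): \bigoplus X''_m \to X'$ is a quasi-isomorphism and $gv$ is null-homotopic, so the roof represents $0$.
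\end{proof}

\subsection{Weights}

In the setting of Theorem~\ref{thm:main}, we take $\cS_n$, for $n \ge 1$, to be the Serre subcategory generated by the simple objects of weight ${}\le -n$. This gives the category $\Ddf(\cA)$ of~\cite{AS}. The group
\[
\Kh(\cA) = \varprojlim K(\cA)/K(\cS_n)
\]
consists of the formal sums $\sum a_L[L]$ in which, for each $m$, only finitely many $L$ of weight ${}>m$ have $a_L \ne 0$. It carries the inverse limit topology. Modulo any $\cS_n$, the long exact cohomology sequence of a triangle in $\Ddf(\cA)$ has finitely many nonzero terms, so the map~\eqref{eqn:chi} is well defined.

A \emph{Tate twist} is an autoequivalence of $\cA$ that lowers the weight of each simple object by $1$. If one is given, its action $q$ on $\Kh(\cA)$ extends by continuity to an action of $\Z((q)) = \Z[[q]][q^{-1}]$.

\subsection{Recollections on $K$-theory}
\label{subsect:recall}

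This subsection is needed only for Section~\ref{sect:ktheory}. There, derived categories are regarded as stable $\infty$-categories. An extension-closed subcategory of a stable $\infty$-category is an exact $\infty$-category in the sense of~\cite{Bar}; its exact sequences are the cofiber sequences with all terms in the subcategory. We use the following results.

\begin{enumerate}
\item[(K1)] If $\cC$ is a stable subcategory of $\cD$, then $\KK(\cC) \to \KK(\cD) \to \KK(\cD/\cC)$ is a cofiber sequence. The functor $\KK$ is invariant under idempotent completion, and $\KK_0(\cC)$ is the Grothendieck group of the idempotent completion of $\cC$. A direct sum of exact functors induces the sum of the induced maps. See~\cite{BGT}.
\item[(K2)] Every exact $\infty$-category $\cE$ has a universal exact functor $j: \cE \to \St(\cE)$ to a stable $\infty$-category. It is fully faithful, and its image generates $\St(\cE)$ as a stable $\infty$-category~\cite{Kle}. By the universal property, $\St$ commutes with passage to opposite categories. One sets $\KK(\cE) = \KK(\St(\cE))$. If $\cE$ is abelian, then $\St(\cE) = \Db(\cE)$, and $\KK_j(\cE)$ is Quillen's group $K_j(\cE)$ for $j \ge 0$; see~\cite{SW,Sch}.
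\item[(K3)] (Keller's criterion, \cite[Theorem~1.2]{SW}.) Let $\cU \subset \cE$ be extension-closed. Suppose that for each exact sequence $W \to X \to V$ in $\cE$ with $V \in \cU$, there is an exact sequence $W' \to U \to V$ in $\cU$ such that $U \to V$ factors through $X \to V$. Then $\St(\cU) \to \St(\cE)$ is fully faithful.
\item[(K4)] (\cite[Corollary~B.9]{Ef:large}.) For any family of small idempotent complete exact $\infty$-categories, the map $\KK(\prod \cE_n) \to \prod \KK(\cE_n)$ is an equivalence.
\end{enumerate}

Suppose that $\cU \subset \cE$ is extension-closed and that every object of $\cE$ is a direct summand of an object of $\cU$. Then (K3) applies: choose $W''$ with $W \oplus W'' \in \cU$, and take $U = X \oplus W''$. By (K1), we get
\begin{equation}\label{eqn:cofinal}
\KK(\cU) \simto \KK(\cE).
\end{equation}
Applying this to $\cE_n$ and $\prod \cE_n$ inside their idempotent completions shows that (K4) holds without the assumption of idempotent completeness.

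\section{The Grothendieck Group of $\Ddf(\cA)$}
\label{sect:groth}

In this section we prove parts~\eqref{it:isom} and~\eqref{it:cont} of Theorem~\ref{thm:main}.

\subsection{A swindle for towers}

For a tower of abelian groups $(G_n)$ with transition maps $\iota$, let $s$ be the endomorphism of $\prod G_n$ given by $(sx)_n = \iota(x_{n+1})$. The kernel and cokernel of $1-s$ are $\varprojlim G_n$ and $\limone G_n$.

\begin{prop}\label{prop:swindle}
If $(\cB_n)$ is a summable metric on a triangulated category, then
\[
\varprojlim K(\cB_n) = 0 \qquad\text{and}\qquad \limone K(\cB_n) = 0.
\]
\end{prop}
\begin{proof}
We use a form of Heller's criterion~\cite{Hel}. Objects $X, Y \in \cB_m$ have the same class in $K(\cB_m)$ if and only if there are distinguished triangles $U \to E \to V \to$ and $U' \to E' \to V' \to$ with terms in $\cB_m$ such that
\begin{equation}\label{eqn:heller}
X \oplus U \oplus V \oplus E' \cong Y \oplus U' \oplus V' \oplus E.
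\end{equation}
Sufficiency is clear. For necessity, write $X - Y$ as a signed sum of defining relations, and take the direct sums of the triangles occurring with each sign.

Suppose that $[X_m] = [Y_m]$ in $K(\cB_m)$ for all $m \ge n$. Choose triangles as above for each $m$, and take coproducts. These exist and lie in $\cB_n$, and a coproduct of distinguished triangles is distinguished (dual of \cite[Proposition~1.2.1]{Nee:book}). The coproduct of the isomorphisms~\eqref{eqn:heller} then shows that $[\bigoplus_{m \ge n} X_m] = [\bigoplus_{m \ge n} Y_m]$ in $K(\cB_n)$.

Every element of $K(\cB_m)$ is a difference of two classes of objects. So there is a well-defined endomorphism $T$ of $\prod K(\cB_n)$ such that
\[
T\bigl(([X_m])_{m}\bigr) = \Bigl( \Bigl[\bigoplus_{m \ge n} X_m\Bigr] \Bigr)_{n}.
\]
Splitting off the first summand gives $T = 1 + sT$, and reindexing gives $Ts = sT$. Therefore $T$ is inverse to $1 - s$.
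\end{proof}

\begin{lem}\label{lem:criterion}
Let $(\cB_n)$ be a summable metric on $\cT$, and let $\chi: K(\cT) \to G$ be a homomorphism. Suppose that for each $n$ there is a set $\Lambda_n$ of objects of $\cB_n$ such that:
\begin{enumerate}
\item[(a)] $K(\cB_n)$ is generated by $\Lambda_n$ and the image of $K(\cB_{n+1})$;
\item[(b)] the elements $\chi(L)$, for $L \in \Lambda_n$, are $\Z$-linearly independent modulo the image of $K(\cB_{n+1})$ in $G$.
\end{enumerate}
Then the composition $K(\cB_0) \to K(\cT) \to G$ is injective.
\end{lem}
\begin{proof}
Let $J_n$ be the kernel of $K(\cB_n) \to G$. By (a), any $x \in J_n$ can be written as $\iota(z) + \sum_{L \in \Lambda_n} a_L [L]$. By (b), all $a_L$ vanish, and so $z \in J_{n+1}$. Thus the maps $J_{n+1} \to J_n$ are surjective, and hence so is $\varprojlim J_n \to J_0$. But $\varprojlim J_n \subset \varprojlim K(\cB_n) = 0$ by Proposition~\ref{prop:swindle}.
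\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:isom}]
Any element of $\Kh(\cA)$ can be written as $\sum_{n \ge 0} ([M_n] - [N_n])$ with $M_n, N_n \in \cS_n$. It is then the image of $\bigoplus_n (M_n[2n] \oplus N_n[2n+1])$. So $\chi$ is surjective.

For injectivity, we apply Lemma~\ref{lem:criterion} to the metric~\eqref{eqn:balls}, with
\[
\Lambda_n = \{ L[n] \mid \text{$L$ simple, $L \in \cS_n$, $L \notin \cS_{n+1}$} \}.
\]
Condition (b) holds because the image of $K(\cB_{n+1})$ involves only simple objects of $\cS_{n+1}$. To check (a), let $X \in \cB_n$, and choose $k$ with $\tau^{\le -k}X \in \cB_{n+1}$. The bounded complex $\tau^{>-k}X$ is an iterated extension of objects $L[i]$ with $L \in \cS_n$ simple and $i \ge n$. The triangles $L[i] \to 0 \to L[i+1] \to$ show that in $K(\cB_n)$, the class of $L[i]$ agrees up to sign with those of $L[n]$ and $L[n+1]$. Either $L[n] \in \Lambda_n$ or $L[n+1] \in \cB_{n+1}$, so (a) holds.

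Thus $\chi$ is injective on $K(\cB_0)$. The map $K(\cB_0) \to K(\Ddf(\cA))$ is surjective, since every object has an even shift in $\cB_0$. Hence $\chi$ is an isomorphism.

Finally, in the setting of~\cite{AS}, the element $\chi([\beta_{\ge m}]f)$ is the part of $\chi(f)$ of weights ${}\ge m$. So $f \in I$ implies $\chi(f) = 0$, and therefore $f = 0$.
\end{proof}

\begin{rmk}
Let $C^\bullet$ be a bounded above complex such that, for each $n$, almost all of its terms lie in $\cS_n$. Then $\chi(C^\bullet) = \sum (-1)^i [C^i]$. In particular, the expansions in terms of projective resolutions in \cite[Theorem~1.1]{AS} are valid in the ordinary Grothendieck group.
\end{rmk}

\subsection{Automatic continuity}

The next lemma is a special case of a theorem of Dudley~\cite{Dud}. We include the short proof.

\begin{lem}\label{lem:dudley}
Let $G$ be an abelian group that is complete and Hausdorff with respect to subgroups $G_1 \supset G_2 \supset \cdots$. Every homomorphism $\phi$ from $G$ to a free abelian group vanishes on some $G_n$.
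\end{lem}
\begin{proof}
Let $|\cdot|$ be the $\ell^1$-norm for a basis of the target. Suppose that there are $g_n \in G_n$ with $\phi(g_n) \ne 0$ for all $n$. Put $r_n = |\phi(g_n)| + 2$ and
\[
h_n = g_n + r_n g_{n+1} + r_n r_{n+1} g_{n+2} + \cdots,
\]
so that $h_n = g_n + r_n h_{n+1}$. We have $|\phi(h_n)| \ge 2|\phi(h_{n+1})|$. This is trivial if $\phi(h_{n+1}) = 0$, and otherwise it follows from $|\phi(h_n)| \ge r_n |\phi(h_{n+1})| - |\phi(g_n)|$. Hence $\phi(h_n) = 0$ for $n \gg 0$. But then $\phi(g_n) = 0$ for $n \gg 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:cont}]
A triangulated functor induces a homomorphism of ordinary Grothendieck groups, and so, by part~\eqref{it:isom}, a homomorphism $\Kh(\cA) \to \Kh(\cA')$. The target is an inverse limit of discrete free abelian groups, so the map is continuous by Lemma~\ref{lem:dudley}. A continuous map that commutes with $q$ is $\Z((q))$-linear.
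\end{proof}

\begin{rmk}
Let $F$ be a right-exact functor commuting with Tate twists, in the setting of~\cite{AS}. Finite weight amplitude means that $F$ raises weights by a bounded amount. It ensures that $\cL F$ preserves $\Ddf$ \cite[Lemma~4.3]{AS}, and it is also necessary for this. Indeed, if it fails, then after twisting we find objects $M_k$ of weights ${}\le -k$ such that $F(M_k)$ has a composition factor of positive weight. The object $X = \bigoplus_{k \ge 0} M_k[k]$ lies in $\Ddf(\cA)$. But $F(M_k)$ is a summand of $H^{-k}(\cL F(X))$ for every $k$, so $\cL F(X)$ does not lie in $\Ddf(\cA')$.
\end{rmk}

\section{$K$-Theory of Completions}
\label{sect:ktheory}

We now turn to Theorem~\ref{thm:general} and Theorem~\ref{thm:main}\eqref{it:higher}. Throughout, $\cD$ is a small stable $\infty$-category with a metric $(\cB_n)$, and $\Hom$ denotes morphisms in a homotopy category.

\subsection{Completeness}

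\begin{prop}\label{prop:complete}
If the metric is summable, then $\holim_n \KK(\cB_n) = 0$.
\end{prop}
\begin{proof}
Define endofunctors $S$ and $T$ of the exact $\infty$-category $\prod_n \cB_n$ by
\[
S(X)_n = X_{n+1}, \qquad T(X)_n = \bigoplus_{m \ge n} X_m.
\]
They are exact, since coproducts commute with cofibers. There are natural equivalences $T \simeq \mathrm{id} \oplus ST$ and $TS \simeq ST$. By (K1), $\KK_j(T)$ is inverse to $1 - \KK_j(S)$. Under the isomorphism $\KK_j(\prod \cB_n) \cong \prod \KK_j(\cB_n)$ of (K4), the map $\KK_j(S)$ becomes $s$. Thus $\varprojlim \KK_j(\cB_n)$ and $\limone \KK_j(\cB_n)$ vanish for all $j \in \Z$, and the Milnor exact sequence gives the result.
\end{proof}

\subsection{Excision}

The following statement does not require summability.

\begin{prop}\label{prop:excision}
Suppose that a stable subcategory $\cC$ approximates $\cD$ from the left or from the right. Fix $n$, and put $\cB = \cB_n$ and $\cU = \cB_n \cap \cC$. Then $\St(\cU) \to \St(\cB)$ is fully faithful, and the induced functor
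\[
\St(\cB)/\St(\cU) \to \cD/\cC
\]
is an equivalence. Consequently, $\KK(\cC,\cU) \to \KK(\cD,\cB)$ is an equivalence.
\end{prop}
\begin{proof}
The last assertion follows from the first two and (K1). Passing to opposite categories if necessary, we may assume that $\cC$ approximates from the left.

\emph{Step 1: Factorization.} For any $m$, a morphism $C \to Y$ with $C \in \cC$ factors as $C \to Y' \to Y$ with $Y' \in \cC$ and $Y/Y' \in \cB_m$. Indeed, choose $Z \to Y/C$ with $Z \in \cC$ and cofiber in $\cB_m$, and set $Y' = Y \times_{Y/C} Z$. This is an extension of $Z$ by $C$, and $Y/Y' \simeq (Y/C)/Z$. If moreover $Y \in \cB$ and $m > n$, then the triangle $(Y/Y')[-1] \to Y' \to Y \to$ shows that $Y' \in \cU$.

\emph{Step 2: Full faithfulness.} We verify (K3). Let $W \to X \to V$ be exact in $\cB$, with $V \in \cU$. By Step~1, the connecting map $V[-1] \to W$ factors through some $W' \in \cU$. Let $U$ be the cofiber of $V[-1] \to W'$. Then $W' \to U \to V$ is exact in $\cU$, and $U \to V$ factors through $X$.

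\emph{Step 3: Morphisms into small objects.} Let $r: \St(\cB) \to \cD$ be the exact functor for which $rj$ is the inclusion. Let $k \in \Z$ and $Z \in \cB_{n+|k|}$. Then $Z[i] \in \cB$ for $|i| \le |k|$, and the exact sequences $Z[i] \to 0 \to Z[i+1]$ show that $(jZ)[-k] \simeq j(Z[-k])$. Since $j$ is fully faithful, the map
\begin{equation}\label{eqn:small}
r: \Hom_{\St(\cB)}((jX)[k], jZ) \to \Hom_\cD(X[k], Z)
\end{equation}
is bijective for all $X \in \cB$.

\emph{Step 4: The quotients.} Put $\cQ = \St(\cB)/\St(\cU)$, and fix $Y \in \cB$. The $\infty$-category $\cC_{/Y}$ has finite colimits, so it is filtered. Let $I_m \subset \cC_{/Y}$ consist of the $Y' \to Y$ with $Y/Y' \in \cB_m$. By Step~1, every object of $\cC_{/Y}$ maps to an object of $I_m$. So each $I_m$ is filtered and cofinal. Consider the following cohomological functors of $P \in \St(\cB)$:
\begin{align*}
H(P) &= \colim_{Y' \in I_{n+1}} \Hom_{\St(\cB)}(P, j(Y/Y')), \\
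H'(P) &= \colim_{Y' \in I_{n+1}} \Hom_{\cD}(rP, Y/Y') \cong \Hom_{\cD/\cC}(rP, Y).
\end{align*}
The last isomorphism is cofinality together with the usual formula for morphisms in a Verdier quotient \cite[Theorem~I.3.3]{NS}.

The functor $r$ induces a map $H \to H'$. For $P = (jX)[k]$ it is bijective, by~\eqref{eqn:small}, since both colimits may be computed over $I_m$ with $m > n + |k|$. By the five lemma, it is bijective for all $P$. In particular, $H$ vanishes on $\St(\cU)$.

For $Y' \in I_{n+1}$, the fiber of $jY \to j(Y/Y')$ is $jY' \in \St(\cU)$, so this map is invertible in $\cQ$. Let $P' \to P$ run over the morphisms with cofiber in $\St(\cU)$. Interchanging two colimits, we find
\[
\Hom_\cQ(P, jY) \cong \colim_{Y' \in I_{n+1}} \Hom_\cQ(P, j(Y/Y')) \cong \colim_{P' \to P} H(P') \cong H(P).
\]
Thus $r$ induces a bijection $\Hom_\cQ(P,jY) \to \Hom_{\cD/\cC}(rP,Y)$ for all $P$. As the objects $jY$ generate $\cQ$, the functor $\cQ \to \cD/\cC$ is fully faithful. It is essentially surjective because, by approximation, every object of $\cD/\cC$ is isomorphic to an object of $\cB$.
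\end{proof}

\begin{thm}\label{thm:abstract}
Suppose that the metric on $\cD$ is summable, and that $\cC$ approximates $\cD$ from the left or from the right. Then the natural maps
\[
\KK(\cD) \to \holim_n \KK(\cD,\cB_n) \leftarrow \holim_n \KK(\cC, \cB_n \cap \cC)
\]
are equivalences.
\end{thm}
\begin{proof}
The fiber of the first map vanishes by Proposition~\ref{prop:complete}. The second is a limit of equivalences by Proposition~\ref{prop:excision}.
\end{proof}

\subsection{Cauchy completions}

Let $\cC$ be a small stable $\infty$-category with a metric $(\cU_n)$. Let $\cI_n \subset \Ind(\cC)$ consist of those $X$ such that every morphism from an object of $\cC$ to $X$ factors through an object of $\cU_n$.

\begin{lem}\label{lem:ind}
The category $\hat\cC$ is a stable subcategory of $\Ind(\cC)$. The categories $\cI_n$ form a metric on $\Ind(\cC)$, and each is closed under filtered colimits and direct sums. The intersection $\cU'_n = \cI_n \cap \cC$ consists of the direct summands in $\cC$ of objects of $\cU_n$.
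\end{lem}
\begin{proof}
Objects of $\cC$ are compact in $\Ind(\cC)$. So a morphism $\colim Y_k \to \colim Y'_k$ is induced by a map of sequences, once $(Y'_k)$ is replaced by a subsequence. Shifts of Cauchy sequences and cofibers of maps between them are Cauchy, so $\hat\cC$ is stable.

The statements about shifts, filtered colimits, and $\cU'_n$ are immediate. Closure under direct sums will follow from closure under extensions. Let $X' \to X \to X''$ be a cofiber sequence with $X', X'' \in \cI_n$, and let $f: C \to X$ with $C \in \cC$. Factor $C \to X''$ through $U'' \in \cU_n$, and let $W \in \cC$ be the fiber of $C \to U''$. Factor the induced map $W \to X'$ through $U' \in \cU_n$. The pushout $C \sqcup_W U'$ is an extension of $U''$ by $U'$, so it lies in $\cU_n$, and $f$ factors through it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\eqref{it:cauchy}]
We first reduce to the case where $\cU_n = \cU'_n$. By Lemma~\ref{lem:ind}, $(\cU'_n)$ is a metric, and by~\eqref{eqn:cofinal}, $\KK(\cU_n) \simeq \KK(\cU'_n)$. If $Z$ is a summand of $U \in \cU_{n+1}$, then $Z \oplus Z[1]$ is the cofiber of the complementary projector $U \to U$, so it lies in $\cU_n$. Hence, if $(Y_k)$ is Cauchy for $(\cU'_n)$, then $(Y_k \oplus Y_k[1])$ is Cauchy for $(\cU_n)$. The two completions therefore have the same idempotent completion, and the same $K$-theory.

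Assume now that $\cU_n = \cU'_n$. The categories $\cB_n = \cI_n \cap \hat\cC$ form a metric on $\hat\cC$ with $\cB_n \cap \cC = \cU_n$. If $X$ is the colimit of a Cauchy sequence $(Y_k)$, then $X/Y_k = \colim_l Y_l/Y_k$ lies in $\cB_n$ for $k \gg 0$. So $\cC$ approximates $\hat\cC$ from the left.

In view of Theorem~\ref{thm:abstract}, it remains to prove summability. Let $X_m \in \cB_m$ for $m \ge n$. After passing to subsequences, we can write $X_m = \colim_k Y_{m,k}$ with $Y_{m,k+1}/Y_{m,k} \in \cU_{m+k+1}$. Then $X_m/Y_{m,k} \in \cI_{m+1}$, and so $Y_{m,k} \in \cI_m \cap \cC = \cU_m$. The sum $\bigoplus X_m$, formed in $\Ind(\cC)$, lies in $\cI_n$. It is the colimit of the objects $Z_k = \bigoplus_{n \le m \le k} Y_{m,k}$, and
\[
Z_{k+1}/Z_k \simeq Y_{k+1,k+1} \oplus \bigoplus_{n \le m \le k} Y_{m,k+1}/Y_{m,k} \ \in\ \cU_{k+1}.
\]
So $(Z_k)$ is Cauchy, and $\bigoplus X_m \in \cB_n$.
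\end{proof}

\subsection{Abelian categories}

We apply Theorem~\ref{thm:abstract} directly, so there is no need to identify $\Ddf(\cA)$ with a Cauchy completion. For this reason, projectives play no role.

\begin{proof}[Proof of Theorem~\ref{thm:general}\eqref{it:serre}]
Let $\cB_n$ be as in~\eqref{eqn:balls}, and put $\cU_n = \cB_n \cap \Db(\cA)$. Let $\Db_{\cS_n}(\cA)$ be the category of bounded complexes with cohomology in $\cS_n$. We claim that
\[
\St(\cU_n) \to \Db_{\cS_n}(\cA)
\]
is an equivalence. Since $\cU_n$ is closed under $[1]$, we have $(jX)[k] \simeq j(X[k])$ for $X \in \cU_n$ and $k \ge 0$. As $j$ is fully faithful, the functor is bijective on morphisms between arbitrary shifts of objects $jX$ and $jY$. So it is fully faithful. It is essentially surjective because every object of $\Db_{\cS_n}(\cA)$ has a shift in $\cU_n$.

By \cite[Theorem~3.2]{Miy:loc}, the quotient functor induces an equivalence $\Db(\cA)/\Db_{\cS_n}(\cA) \simto \Db(\cA/\cS_n)$. It also induces a functor $\Ddf(\cA) \to \Db(\cA/\cS_n)$ that kills $\cB_n$. We thus obtain maps of towers
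\[
\KK(\Db(\cA),\cU_n) \to \KK(\Ddf(\cA),\cB_n) \to \KK(\cA/\cS_n)
\]
whose composition is an equivalence by (K1). Lemma~\ref{lem:ddf} and Theorem~\ref{thm:abstract} now show that $\KK(\Ddf(\cA)) \to \holim \KK(\cA/\cS_n)$ is an equivalence. In particular, for all $j \in \Z$ we have Milnor sequences
\begin{equation}\label{eqn:milnor-j}
0 \to \limone \KK_{j+1}(\cA/\cS_n) \to \KK_j(\Ddf(\cA)) \to \varprojlim \KK_j(\cA/\cS_n) \to 0.
\end{equation}

To deduce~\eqref{eqn:milnor}, we must know that $\Ddf(\cA)$ is idempotent complete. As it is thick in $\Dm(\cA)$, it is enough to recall why $\Dm(\cA)$ is idempotent complete. The endofunctor $\Theta(X) = \bigoplus_{k \ge 0} X[2k]$ satisfies $\Theta \cong \mathrm{id} \oplus \Theta[2]$. It extends to the idempotent completion of $\Dm(\cA)$, whose Grothendieck group is therefore zero. By \cite[Theorem~2.1]{Tho}, a triangulated category with zero Grothendieck group has no proper dense triangulated subcategory.
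\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:higher}]
For $n \ge 1$, the category $\cA/\cS_n$ has finite length. Its simple objects are the images of the $L$ with $\wt(L) > -n$, and they have the same endomorphism rings as in $\cA$. Its negative $K$-groups vanish, as they do for any noetherian abelian category \cite[Theorem~7]{Sch}. For $j \ge 0$, d\'evissage \cite[\S 5]{Qui} gives
\[
K_j(\cA/\cS_n) \cong \bigoplus_{\wt(L) > -n} K_j(\End(L)),
\]
and the transition maps are the projections. They are surjective, so the first term of~\eqref{eqn:milnor-j} vanishes for every $j$.
\end{proof}

\section{Examples and Applications}
\label{sect:example}

\subsection{Complexes with finite multiplicities}
Suppose that $\cA$ is a finite-length category with countably many simple objects. Choose an injective function $\wt: \Irr(\cA) \to \Z_{<0}$. Then $\Ddf(\cA)$ consists of \emph{all} bounded above complexes in whose total cohomology each simple object occurs finitely often. By Theorem~\ref{thm:main}, its Grothendieck group is $\prod_L \Z$, and its $j$th $K$-group is $\prod_L K_j(\End(L))$ for $j \ge 0$.

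\subsection{Homotopy categories}
Let $\cP$ be a Krull--Schmidt category with an integer weight assigned to each indecomposable object, and let $\Kh^\oplus(\cP)$ be the corresponding completion of its split Grothendieck group. Put $\cP_0 = \cP$. For $n \ge 1$, let $\cP_n$ consist of the finite sums of indecomposables of weight ${}\le -n$. Let $\mathcal{H}^\triangledown(\cP)$ be the homotopy category of those bounded above complexes which, for each $n$, have almost all terms in $\cP_n$. Categories of this kind contain categorified Jones--Wenzl projectors; see~\cite{Cau}. For bounded complexes, the analogue of the next result is in~\cite{Rose}.

\begin{prop}
The map $C^\bullet \mapsto \sum (-1)^i [C^i]$ induces an isomorphism $K(\mathcal{H}^\triangledown(\cP)) \simto \Kh^\oplus(\cP)$.
\end{prop}
\begin{proof}
The sum is additive on cones. If $C^\bullet$ is contractible, then $C^i \cong Z^i \oplus Z^{i+1}$ for suitable objects $Z^i$, and the sum telescopes to $0$. So the map is well defined. Complexes with zero differential show that it is surjective.

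Let $\cB_n$ consist of the objects isomorphic to a complex in $\mathcal{H}^\triangledown(\cP)$ that is concentrated in degrees ${}\le -n$ and has all terms in $\cP_n$. This is a metric, and termwise sums show that it is summable. Let $\Lambda_n$ consist of the $P[n]$ with $P$ indecomposable, $P \in \cP_n$, and $P \notin \cP_{n+1}$. The hypotheses of Lemma~\ref{lem:criterion} are checked as in the proof of Theorem~\ref{thm:main}\eqref{it:isom}, with brutal truncations in place of canonical ones. Every object has an even shift in $\cB_0$, so injectivity follows.
\end{proof}

\subsection{Locally finite graded modules}
\label{subsect:graded}
Let $A = \bigoplus_{d \ge 0} A_d$ be a graded algebra over a field, with $\dim A_0 < \infty$. In the derived category of all graded $A$-modules, let $\cT$ consist of the $X$ such that $\bigoplus_i H^i(X)_d$ is finite-dimensional for every $d$ and zero for $d \ll 0$. Naisse~\cite{Nai} computes asymptotic Grothendieck groups of closely related categories. For $\cT$, no additional relations have to be imposed.

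\begin{prop}
The group $K(\cT)$ is a free $\Z((q))$-module with basis given by the simple $A_0$-modules.
\end{prop}
\begin{proof}
Let $\chi(X) = \sum_{i,d} (-1)^i [H^i(X)_d]\, q^d$, a Laurent series with coefficients in the Grothendieck group of finite-dimensional $A_0$-modules. Sums of shifted simple modules show that $\chi$ is surjective. Let $\cB_n$ consist of the objects whose cohomology lies in internal degrees ${}\ge n$. This is a summable metric. For $X \in \cB_n$, the subcomplex $X_{>n}$ lies in $\cB_{n+1}$, and $X/X_{>n}$ has finite-dimensional cohomology, concentrated in internal degree $n$. So Lemma~\ref{lem:criterion} applies, with $\Lambda_n$ the set of simple modules in degree $n$, and $\chi$ is injective on $K(\cB_0)$. Every element of $K(\cT)$ comes from $K(\cB_0)$ after a grading shift, so $\chi$ is injective.
\end{proof}

\subsection{Two Grothendieck groups that are not Hausdorff}
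The following examples show that Theorem~\ref{thm:main}\eqref{it:isom} needs both finite length and boundedness on one side.

First, let $\cA$ be the category of finitely generated abelian groups, and let $p_1, p_2, \ldots$ be the primes. For $n \ge 1$, let $\cS_n$ consist of the finite groups of order prime to $p_1 \cdots p_n$. Then $\cA/\cS_n$ is the category of finitely generated modules over the semilocal principal ideal domain $R_n = \Z[1/p_i : i > n]$. We have $K(\cA/\cS_n) = \Z$ and
\[
K_1(\cA/\cS_n) = R_n^\times \cong \{\pm 1\} \times \bigoplus_{i > n} \Z,
\]
with the inclusions as transition maps. So~\eqref{eqn:milnor} becomes
\[
0 \to \Bigl(\prod_i \Z\Bigr) \Big/ \Bigl(\bigoplus_i \Z\Bigr) \to K(\Ddf(\cA)) \to \Z \to 0.
\]

Second, let $\cA$ be as in Theorem~\ref{thm:main}, with simple objects $L_1, L_2, \ldots$ whose weights tend to $-\infty$. Consider the unbounded complexes $X$ such that, for each $n$, almost all $H^i(X)$ lie in $\cS_n$. On this triangulated category, $\chi$ is still defined, and so is
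\[
\delta(X) = \sum_{i \le 0} (-1)^i [H^i(X)] \ \in\ \Kh(\cA)/K(\cA).
\]
The invariant $\delta$ is additive on triangles, because cutting the long exact sequence between degrees $0$ and $1$ introduces an error in $K(\cA)$. The objects $\bigoplus_{k \ge 1} L_k[2k]$ and $\bigoplus_{k \ge 1} L_k[-2k]$ have the same image under $\chi$, but $\delta$ is nonzero on the first and zero on the second. For this two-sided category, a quotient like the one in~\eqref{eqn:AS} really is necessary.

\end{document}
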